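\documentclass[12pt,reqno]{amsart}

\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Berkovich--Garvan conjectures]{Resolution of the Berkovich--Garvan positivity conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\sloppy

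\begin{abstract}
We settle the eight conjectures on infinite products with nonnegative coefficients that Berkovich and Garvan posed in 2007. Six of them are true. For instance, the product
\begin{align*}
\frac{(q^{ma+nb};q^{ma+nb})_\infty}{(q^a,q^b;q^{ma+nb})_\infty}
\end{align*}
has nonnegative coefficients for all positive integers $a,b,m,n$. The other two are false, each for all but finitely many values of its parameter. The proofs use partition injections, complete intersections, and an inequality for the dilogarithm.
\end{abstract}

\maketitle

\section{Introduction}

A formal series $F$ in one or several variables is \emph{nonnegative}, written $F\succeq 0$, if none of its coefficients is negative. For $L\in\{0,1,2,\ldots\}\cup\{\infty\}$, the \emph{$q$-Pochhammer symbols} are
\begin{align*}
(x;q)_L:=\prod_{j=0}^{L-1}(1-xq^j),\qquad (x_1,\ldots,x_r;q)_L:=(x_1;q)_L\cdots(x_r;q)_L,
\end{align*}
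and we abbreviate
\begin{align*}
E(q):=(q;q)_\infty,\qquad [z;q]_\infty:=(z,q/z;q)_\infty.
\end{align*}
In a quotient of such products, each factor $1/(1-w)$ that survives cancellation is expanded as a geometric series in $w$.

The reciprocal of a Pochhammer symbol counts partitions and is therefore nonnegative. The question becomes a real one when there is also a numerator. The model case follows from the \emph{$q$-binomial theorem} \cite[Theorem~2.1]{And}:
\begin{align}\label{eq:model}
\frac{(xy;q)_\infty}{(x,y;q)_\infty}=\sum_{j\ge0}\frac{y^j}{(q;q)_j(xq^j;q)_\infty}\succeq0.
\end{align}
It has the finite form \cite[Section~4]{BG}
\begin{align}\label{eq:model-finite}
\frac{(xy;q)_L}{(x,y;q)_L}=\sum_{j=0}^L\qbinom{L}{j}_q\frac{x^j}{(xq^{L-j};q)_j(yq^j;q)_{L-j}}\succeq0,
\end{align}
where $\qbinom{L}{j}_q:=(q;q)_L/((q;q)_j(q;q)_{L-j})$ is the \emph{$q$-binomial coefficient}. Chern and Wang \cite{CW} recently proved a conjecture of Andrews and El Bachraoui \cite{AEB} by reducing it to the positivity of $(q^2;q^2)_L/(q;q^2)_L^2$. Their expansion of this quotient is the case $(x,y,q)\mapsto(q,q,q^2)$ of \eqref{eq:model-finite}.

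Which products remain nonnegative when the numerator is no longer built from just two factors of the denominator? Berkovich and Garvan took up this question in the paper in which they proved K.~Saito's conjecture on eta products, and they closed their study with the following list.

\begin{conjecture}[Berkovich--Garvan, {\cite[Section~4]{BG}}]\label{conj:BG}
The following products are nonnegative.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=7pt,leftmargin=3.2em]
\item $\dfrac{E(q)}{(z,qz^{-p};q)_\infty}$ for $p\ge1$.
\item $\dfrac{E(q^{ma+nb})}{(q^a,q^b;q^{ma+nb})_\infty}$ for $a,b,m,n\ge1$.
\item $\dfrac{(z,z^{n-1}q^n;q^n)_\infty}{(z;q)_\infty}$ for $n\ge3$.
\item $\dfrac{(z^{n-1}q^n;q^n)_\infty}{(zq,zq^2,zq^3;q^n)_\infty}$ for $n\ge4$.
\item $E(q^n)\dfrac{[z^{n-1};q^n]_\infty}{[z;q]_\infty}$ for $n\ge2$.
\item $\dfrac{E(q^{nm})}{(q^a;q^m)_\infty}$ for $n\ge2$, $m\ge1$ and $a\in\{1,2\}$.
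\item $E(q^m)\dfrac{[z^2;q^m]_\infty}{[z;q^m]_\infty(zq,q/z;q^m)_\infty}$ for $m\ge2$.
\item $E(q^n)\dfrac{[z^{n^2};q^n]_\infty}{[z^n;q^n]_\infty}\,\dfrac{[z^{n+1}q^n;q^n]_\infty}{[z^{n+1}q;q]_\infty}$ for $n\ge2$.
\end{enumerate}
\end{conjecture}

Berkovich and Garvan verified the first cases: (i) for $p=1$, (ii) for $m=n=1$, (iii) for $n\le4$ and hence (iv) for $n=4$, (v) for $n\le4$, (vi) for $m=1$ and for $(a,m)=(1,2)$, (vii) for $m=2$, and (viii) for $n=2$. They showed that (iv) implies (iii) and that (iii) implies (v), and they stated without details that (v) implies (viii). We know of no later progress on any of the eight parts.

In this paper we decide all of them.

\begin{theorem}\label{th:main}
Parts \textup{(i), (ii), (iii), (v), (vi)} and \textup{(viii)} of Conjecture~\ref{conj:BG} are true. Part \textup{(iv)} is false for every $n\ge5$, and part \textup{(vii)} is false for every $m\ge12$. In each of these false cases, infinitely many coefficients are negative.
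\end{theorem}

Three separate results lie behind this theorem. The first is a two-variable statement that contains both (i) and (ii).

\begin{theorem}\label{th:two}
Let $m,n\ge1$, let $x$ and $y$ be independent variables, and put $Q=x^my^n$. Then
\begin{align*}
\frac{(Q;Q)_\infty}{(x,y;Q)_\infty}\succeq0.
\end{align*}
\end{theorem}

The second is a finite form of (iii). For $n=3$ it is a specialization of \eqref{eq:model-finite}.

\begin{theorem}\label{th:finite}
For all $n\ge3$ and $L\ge0$,
\begin{align*}
\frac{(z^{n-1}q^n;q^n)_L}{(zq,zq^2,\ldots,zq^{n-1};q^n)_L}\succeq0.
\end{align*}
\end{theorem}

The third is a necessary condition for nonnegativity, expressed through the \emph{dilogarithm} $\Li_2(x):=\sum_{k\ge1}x^k/k^2$.

\begin{theorem}\label{th:dilog}
Let $M,a_1,\ldots,a_J$ be positive integers, let $d_j,e_j$ be integers with $e_1+\cdots+e_J\ge0$, and let $R(z)$ be a real Laurent polynomial. Suppose that
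\begin{align*}
F(z,q):=R(z)\prod_{j=1}^J(z^{d_j}q^{a_j};q^M)_\infty^{-e_j}
\end{align*}
has only finitely many negative coefficients. Let $\xi$ and $\zeta$ be complex numbers with $|\xi|=1$, $R(\xi)\ne0$ and $\zeta^M=1$, and put
\begin{align*}
A:=\sum_{j=1}^Je_j\Li_2(\xi^{d_j}\zeta^{a_j}),\qquad A_0:=\frac{\pi^2}{6}\sum_{j=1}^Je_j.
\end{align*}
Then
\begin{align}\label{eq:dilog}
\re A\le A_0\qquad\text{and}\qquad(\im A)^2\le4A_0(A_0-\re A).
\end{align}
\end{theorem}

\begin{remark}
Part (iv) violates the first inequality in \eqref{eq:dilog}, and part (vii) violates the second. Together with the case $n=4$ from \cite{BG}, Theorem~\ref{th:main} determines exactly when (iv) holds. For (vii), it refutes the conjecture but does not decide the nine individual cases $3\le m\le11$.
\end{remark}

\section{A ``first repeated part'' trick}

This section proves Theorem~\ref{th:two} and a generalization of part (vi). We absorb the first factors of an infinite product into a nonnegative polynomial, and then inject the negative terms of the remaining tail into later summands. For a partition $\lambda$, we write $|\lambda|$ for the sum of its parts.

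\begin{lemma}\label{lem:inj}
Let $(a_t)_{t\ge0}$ and $(b_t)_{t\ge0}$ be strictly increasing sequences of nonnegative integers. Suppose that $a_t\ge b_t$ for all $t$, and that $a_{t+1}\ge a_t+2$ whenever $a_t=b_t$. Then
\begin{align}\label{eq:inj}
\sum_{t\ge0}\frac{q^t(q;q)_\infty}{(q;q)_{a_t}(q;q)_{b_t}}\succeq0.
\end{align}
\end{lemma}

\begin{proof}
The series in \eqref{eq:inj} equals
\begin{align*}
\sum_{t\ge0}q^t\qbinom{a_t+b_t}{a_t}_q(q^{a_t+b_t+1};q)_\infty.
\end{align*}
By \cite[Theorem~3.1]{And}, it is the signed generating function of the triples $(t,\lambda,\mu)$ in which $\lambda$ is a partition into at most $a_t$ parts, each at most $b_t$, and $\mu=(\mu_1>\cdots>\mu_r)$ is a partition into distinct parts greater than $a_t+b_t$. Such a triple has weight $t+|\lambda|+|\mu|$ and sign $(-1)^r$. It suffices to give a weight-preserving injection from the triples with $r$ odd to the triples with $r=0$.

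Let $r$ be odd, and write $a=a_t$ and $b=b_t$. We send $(t,\lambda,\mu)$ to $(t+\delta,\lambda',\varnothing)$, where
\begin{align*}
\lambda':=(\mu_2-b,\ldots,\mu_r-b,\,b,\,b,\,\lambda_1,\lambda_2,\ldots),\qquad\delta:=\mu_1+(r-3)b.
\end{align*}
The sequence $\lambda'$ is a partition, because $\mu_r-b>a\ge b\ge\lambda_1$. Also $|\lambda'|+\delta=|\lambda|+|\mu|$, so the weight is preserved.

Next we check that $\lambda'$ fits in the box prescribed by $t+\delta$. Since $\mu_1\ge a+b+r$,
\begin{align*}
\delta\ge(a-b)+(r-1)b+r\ge r.
\end{align*}
If $r=1$, the largest entry of $\lambda'$ is $b\le b_{t+\delta}$. If $r\ge3$, it is $\mu_2-b<\mu_1\le\delta\le b_{t+\delta}$. The number of parts of $\lambda'$ is at most $a+r+1$. If $a>b$, then $\delta\ge r+1$, and so $a_{t+\delta}\ge a+r+1$. If $a=b$, the last hypothesis gives $a_{t+\delta}\ge a+\delta+1\ge a+r+1$. The image is therefore a valid triple.

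Finally, pad $\lambda'$ with zeros. Its first $r-1$ entries are distinct and exceed $b$, so $r$ is the least index $i$ with $\lambda'_i=\lambda'_{i+1}$. The repeated value $\lambda'_r=b_t$ determines $t$. We can then read $\lambda$ and $\mu_2,\ldots,\mu_r$ from $\lambda'$, and $\mu_1$ from $\delta$. Hence the map is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
The case $m=n=1$ follows from \eqref{eq:model} with $q=xy$, so assume $\max(m,n)\ge2$. Every pair of nonnegative integers has a unique expression $(i+mt,j+nt)$ with $i,j,t\ge0$ and with $i<m$ or $j<n$. Euler's expansion $1/(x;Q)_\infty=\sum_{s\ge0}x^s/(Q;Q)_s$ and the relation $x^my^n=Q$ therefore give
\begin{align*}
\frac{(Q;Q)_\infty}{(x,y;Q)_\infty}=\sum_{\substack{i,j\ge0\\ i<m\text{ or }j<n}}x^iy^j\sum_{t\ge0}\frac{Q^t(Q;Q)_\infty}{(Q;Q)_{i+mt}(Q;Q)_{j+nt}}.
\end{align*}
Fix $i$ and $j$, and let $a_t$ and $b_t$ be the larger and the smaller of $i+mt$ and $j+nt$. Both sequences are strictly increasing. If $a_t=b_t$, then $a_{t+1}=a_t+\max(m,n)\ge a_t+2$. Each inner sum is thus nonnegative by Lemma~\ref{lem:inj}.
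\end{proof}

One family in part (vi) needs a variant of the injection, in which the largest even part takes over the role of the first repeated part.

\begin{lemma}\label{lem:inj2}
Let $(s_t)_{t\ge0}$ be nonnegative integers with $s_{t+1}\ge s_t+2$ for all $t$. Then
\begin{align}\label{eq:inj2}
\sum_{t\ge0}\frac{q^{2t}(q^2;q^2)_\infty}{(q;q)_{s_t}}\succeq0.
\end{align}
\end{lemma}

\begin{proof}
The series in \eqref{eq:inj2} equals $\sum_{t\ge0}q^{2t}(-q;q)_{s_t}(q^{2s_t+2};q^2)_\infty$. It counts triples $(t,\lambda,\mu)$ in which $\lambda$ has distinct parts at most $s_t$, and $\mu=(\mu_1>\cdots>\mu_r)$ has distinct parts greater than $s_t$. The weight is $2t+|\lambda|+2|\mu|$ and the sign is $(-1)^r$.

Put $\sigma_t:=0$ if $s_t=0$, and otherwise let $\sigma_t$ be the even member of $\{s_t+1,s_t+2\}$. The sequence $(\sigma_t)$ is strictly increasing, and $\sigma_t\le\min(2s_t,s_t+2)$.

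Let $r$ be odd, and write $s=s_t$ and $\sigma=\sigma_t$. Form $\lambda'$ by adjoining to $\lambda$ the part $\sigma$ (omitted if $\sigma=0$) and the distinct odd parts
\begin{align*}
\sigma+2(\mu_i-s)-1\qquad(2\le i\le r),
\end{align*}
all of which exceed $\sigma$. Define
\begin{align*}
\delta:=\mu_1-\frac{\sigma}{2}+\frac{r-1}{2}(2s+1-\sigma).
\end{align*}
This is an integer with $\delta\ge\mu_1-s\ge1$, and $|\lambda'|+2\delta=|\lambda|+2|\mu|$. Every part of $\lambda'$ is at most $s+2(\mu_1-s)\le s_{t+\delta}$. Hence $(t+\delta,\lambda',\varnothing)$ is a valid triple of the same weight.

The number $\sigma$ is the largest even part of $\lambda'$, or $0$ if there is none, and it determines $t$. The parts below $\sigma$ form $\lambda$, the parts above $\sigma$ give $r$ and $\mu_2,\ldots,\mu_r$, and then $\delta$ gives $\mu_1$. The negative triples therefore inject into the positive ones.
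\end{proof}

\begin{corollary}\label{coro:vi}
Let $a,m,n$ be positive integers with $n>a$ or $n=a=2$. Then
\begin{align*}
\frac{E(q^{nm})}{(q^a;q^m)_\infty}\succeq0.
\end{align*}
\end{corollary}

\begin{proof}
If $m=1$, every factor of the numerator cancels. Let $m\ge2$, and suppose first that $n>a$. We have
\begin{align*}
(q^a;q^m)_\infty=\prod_{c=0}^{n-1}(q^{a+cm};q^{nm})_\infty.
\end{align*}
The indices $c=0$ and $c=n-a$ are distinct, and $x=q^a$ and $y=q^{a+(n-a)m}$ satisfy $x^{m-1}y=q^{nm}$. Theorem~\ref{th:two} applies to these two factors, and the reciprocals of the others are nonnegative.

If $n=a=2$, put $Q=q^m$. Then
\begin{align*}
\frac{E(q^{2m})}{(q^2;q^m)_\infty}=\sum_{i=0}^{m-1}q^{2i}\sum_{t\ge0}\frac{Q^{2t}(Q^2;Q^2)_\infty}{(Q;Q)_{i+mt}},
\end{align*}
and Lemma~\ref{lem:inj2} applies to each inner sum.
\end{proof}

\begin{remark}
The range in Corollary~\ref{coro:vi} is close to optimal. If $\gcd(a,m)=1$ and $n<a$, then $nm$ is not a sum of numbers from $\{a,a+m,a+2m,\ldots\}$, so the coefficient of $q^{nm}$ is $-1$.
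\end{remark}

\section{A count of ``lost degrees''}

We prove Theorem~\ref{th:finite} by exhibiting the quotient as the Hilbert series of a complete intersection. The criterion below is a standard dimension count, and we include its proof for completeness. Criteria of this kind have been applied to polynomial quotients by Gatzweiler, Levic\'an-Santib\'a\~nez and Yoshida \cite{GLY} and by Yang and Zhong \cite{YZ}. For Hilbert series of arc spaces as a source of $q$-products, see \cite{BMS}.

\begin{lemma}\label{lem:ci}
Let $w_1,\ldots,w_v$ and $u_1,\ldots,u_L$ be monomials $z^\alpha q^\beta$ with $\alpha\ge0$ and $\beta\ge1$. For $I\subseteq\{1,\ldots,v\}$, call the index $s$ \emph{lost} if $u_s$ is not a product of monomials $w_j$ with $j\notin I$, repetitions allowed. If at most $|I|$ indices are lost for every $I$, then
\begin{align}\label{eq:ci}
\frac{(1-u_1)\cdots(1-u_L)}{(1-w_1)\cdots(1-w_v)}\succeq0.
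\end{align}
\end{lemma}

\begin{proof}
Give $S=\mathbb{C}[X_1,\ldots,X_v]$ the bigrading in which $X_j$ has weight $w_j$. Let $S_s$ be the finite-dimensional component of weight $u_s$, and put $\mathcal{F}=S_1\times\cdots\times S_L$.

For each $I$, let $T_I\subseteq\mathbb{C}^v$ be the set of points whose zero coordinates are exactly those indexed by $I$. It has dimension $v-|I|$. If $s$ is not lost, then $S_s$ contains a monomial that vanishes nowhere on $T_I$. So for each point $\mathbf{x}\in T_I$, the equations $f_1(\mathbf{x})=\cdots=f_L(\mathbf{x})=0$ impose at least $L-|I|$ independent linear conditions on $(f_1,\ldots,f_L)\in\mathcal{F}$. The variety of all solutions $(\mathbf{x},f_1,\ldots,f_L)$ in $T_I\times\mathcal{F}$ thus has dimension at most
\begin{align*}
(v-|I|)+\dim\mathcal{F}-(L-|I|)=\dim\mathcal{F}+v-L.
\end{align*}
There are finitely many sets $I$. By the theorem on fibre dimensions, the common zero set in $\mathbb{C}^v$ of a general tuple $(f_1,\ldots,f_L)$ has dimension at most $v-L$.

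The ring $S$ is positively graded and Cohen--Macaulay, so these homogeneous polynomials form a regular sequence \cite[Chapter~2]{BH}. The left-hand side of \eqref{eq:ci} is then the bigraded Hilbert series of $S/(f_1,\ldots,f_L)$.
\end{proof}

For our product, the hypothesis of Lemma~\ref{lem:ci} is a statement about sums of integers.

\begin{lemma}\label{lem:count}
Let $n\ge3$, let $V$ be the set of positive integers not divisible by $n$, and let $I\subset V$ be finite. Then at most $|I|$ positive multiples of $n$ fail to be a sum of $n-1$ elements of $V\setminus I$, repetitions allowed.
\end{lemma}

\begin{proof}
Call $s\ge1$ lost if $ns$ is not such a sum, and let $a$ be the least element of $V\setminus I$.

\emph{Case 1: $n\nmid2a$.} Put $c_s:=ns-(n-2)a$. Since $c_s\equiv2a\pmod n$, we have $c_s\in V$ whenever $c_s>0$. If $s$ is lost and $c_s\ge a$, then $c_s$ is an element of $I$ greater than $a$, and different $s$ give different elements. On the other hand, $c_s<a$ means $s<a-a/n$. This holds for exactly $a-1-\lfloor a/n\rfloor$ values of $s$, which is the number of elements of $V$ below $a$. All of those elements lie in $I$. So at most $|I|$ indices are lost.

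\emph{Case 2: $n\mid2a$.} Now $n\ge4$ is even and $a\equiv n/2\pmod n$. Let $b$ be the least element of $V\setminus I$ that is not divisible by $n/2$, so that $b>a$. Put
\begin{align*}
c_s:=ns-(n-3)a-b.
\end{align*}
Since $c_s\equiv-b\pmod{n/2}$, we again have $c_s\in V$ whenever $c_s>0$. As before, the lost $s$ with $c_s\ge b$ inject into the elements of $I$ greater than $b$.

The set $I$ contains every positive integer below $b$ that is not divisible by $n/2$, and every positive integer below $a$ that is congruent to $n/2$ modulo $n$. It thus has at least
\begin{align*}
K:=\Bigl(b-1-\Bigl\lfloor\frac{2b}{n}\Bigr\rfloor\Bigr)+\Bigl(\frac an-\frac12\Bigr)
\end{align*}
elements below $b$. The remainder $\rho:=2b-n\lfloor2b/n\rfloor$ is even and positive, so
\begin{align*}
n(K+1)-\bigl((n-3)a+2b\bigr)=(n-4)(b-a)+\rho-\frac n2\ge\frac n2-2\ge0.
\end{align*}
If $c_s<b$, then $ns<(n-3)a+2b\le n(K+1)$, and hence $s\le K$. Once more, at most $|I|$ indices are lost.
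\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
Apply Lemma~\ref{lem:ci} to the monomials $zq^j$ with $j\in V$ and $j<nL$, and to $u_s=z^{n-1}q^{ns}$ for $1\le s\le L$. A representation of $ns\le nL$ as a sum of $n-1$ elements of $V$ uses only elements below $nL$. The hypothesis is therefore supplied by Lemma~\ref{lem:count}.
\end{proof}

\begin{remark}
This method does not give Theorem~\ref{th:two} when $m\ge2$. Removing the single monomial $x$ from the denominator loses the $m$ monomials $Q,Q^2,\ldots,Q^m$.
\end{remark}

\section{A ``tilted'' approach to roots of unity}

We now prove Theorem~\ref{th:dilog} by letting $q$ tend to a root of unity at an angle to the radius. The dilogarithmic asymptotics that we use are classical; see \cite{Zag}, and see \cite{Che} for much finer expansions of such products. Nonreal values of the dilogarithm are also known to govern oscillating coefficients, as in \cite{FMRS}. Here the triangle inequality will be enough, and no coefficient asymptotics are needed.

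\begin{proof}[Proof of Theorem~\ref{th:dilog}]
Fix a real number $\tau$, put $\varepsilon=\delta(1+i\tau)$, and let $\delta\to0^+$. For $|x|=1$ and $\alpha>0$, expanding the logarithm of each factor gives
\begin{align*}
-\varepsilon\log(xe^{-\alpha\varepsilon};e^{-\varepsilon})_\infty=\sum_{k\ge1}\frac{x^k}{k^2}\cdot\frac{k\varepsilon e^{-\alpha k\varepsilon}}{1-e^{-k\varepsilon}}.
\end{align*}
The last fraction tends to $1$ for each $k$, and its modulus is at most
\begin{align*}
\sqrt{1+\tau^2}\,\sup_{u>0}\frac{ue^{-\alpha u}}{1-e^{-u}}<\infty.
\end{align*}
By dominated convergence,
\begin{align}\label{eq:limit}
-\varepsilon\log(xe^{-\alpha\varepsilon};e^{-\varepsilon})_\infty\longrightarrow\Li_2(x).
\end{align}

The double series of $F$ converges absolutely for $|z|=1$ and $|q|<1$, because $F$ is holomorphic near these points. If only finitely many of its coefficients are negative, then there is a constant $C>0$ such that
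\begin{align}\label{eq:triangle}
|F(\xi,q)|\le F(1,|q|)+C\qquad(|q|<1).
\end{align}
Take $q=\zeta e^{-\varepsilon/M}$, so that $q^M=e^{-\varepsilon}$ and $|q|=e^{-\delta/M}$. Since $R(\xi)\ne0$, the limit \eqref{eq:limit} gives
\begin{align*}
\delta\log|F(\xi,q)|\longrightarrow\re\frac{A}{1+i\tau}=\frac{\re A+\tau\im A}{1+\tau^2}.
\end{align*}
The same limit with $x=1$ and $\tau=0$, together with $A_0\ge0$, gives
\begin{align*}
\limsup_{\delta\to0^+}\ \delta\log\bigl(F(1,|q|)+C\bigr)\le A_0.
\end{align*}
It follows from \eqref{eq:triangle} that
\begin{align*}
A_0\tau^2-(\im A)\tau+(A_0-\re A)\ge0
\end{align*}
for every real $\tau$. The value $\tau=0$ gives the first inequality in \eqref{eq:dilog}, and the discriminant gives the second.
\end{proof}

In applications we use the standard formulas, valid for $0\le\theta\le2\pi$,
\begin{align}
\re\Li_2(e^{i\theta})&=\frac{\pi^2}{6}-\frac{\pi\theta}{2}+\frac{\theta^2}{4},\label{eq:re}\\
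\im\Li_2(e^{i\theta})&=-\int_0^\theta\log\Bigl(2\sin\frac u2\Bigr)\,du.\label{eq:im}
\end{align}

\begin{corollary}\label{coro:degree}
Let $M,c,a_1,\ldots,a_r$ be positive integers. If $d>r\ge1$, then
\begin{align*}
\frac{(z^dq^c;q^M)_\infty}{(zq^{a_1},\ldots,zq^{a_r};q^M)_\infty}
\end{align*}
has infinitely many negative coefficients.
\end{corollary}

\begin{proof}
Take $\zeta=1$ and $\xi=e^{i\theta}$ with $0<\theta<2\pi/d$. Then $A=r\Li_2(\xi)-\Li_2(\xi^d)$ and $A_0=(r-1)\pi^2/6$. By \eqref{eq:re},
\begin{align*}
\re A-A_0=\frac{(d-r)\pi\theta}{2}-\frac{(d^2-r)\theta^2}{4}.
\end{align*}
This is positive for small $\theta$, so the first inequality in \eqref{eq:dilog} fails.
\end{proof}

In particular, part (iii) is sharp. Once the common factor $(z;q^n)_\infty$ is cancelled, none of the $n-1$ Pochhammer symbols in its denominator can be removed.

\section{The Berkovich--Garvan positivity conjectures}

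We need two results from \cite[Section~4]{BG}. The first is a consequence of the Andrews--Garvan generating function for the crank \cite{AG}: for $k\ge2$,
\begin{align}\label{eq:crank}
(1-z^k)\frac{E(q)}{[z;q]_\infty}\succeq0.
\end{align}
The second is the \emph{generalized quintuple product identity}, which we write as
\begin{align}\label{eq:gqpi}
E(Q)\frac{[w^n;Q]_\infty}{[w;Q]_\infty}=\frac{E(Q^{n+1})^2}{E(Q)}\sum_{k=1}^nw^{n-k}[Q^k;Q^{n+1}]_\infty\prod_{\substack{1\le i\le n\\ i\ne k}}[w^{n+1}Q^i;Q^{n+1}]_\infty.
\end{align}
We first supply the details of the implication from (v) to (viii) announced in \cite{BG}.

\begin{lemma}\label{lem:viii}
Let $n\ge2$. If part \textup{(v)} holds for $n+1$, then part \textup{(viii)} holds for $n$.
\end{lemma}

\begin{proof}
Put $Q=q^n$, $w=z^n$ and $u=z^{n+1}$, so that $w^{n+1}=u^n$. The product in (viii) is
\begin{align}\label{eq:viii}
E(Q)\frac{[w^n;Q]_\infty}{[w;Q]_\infty}\prod_{i=1}^{n-1}\frac{1}{[uq^i;Q]_\infty}.
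\end{align}
By hypothesis,
\begin{align*}
\Phi(v):=E(Q^{n+1})\frac{[v^n;Q^{n+1}]_\infty}{[v;Q]_\infty}\succeq0
\end{align*}
as a series in $v$ and $Q$. Its coefficients in $Q$ are Laurent polynomials in $v$, and only monomials $v^\alpha Q^\beta$ with $\alpha\ge-\beta$ occur. Hence the substitutions $v=u^{\pm1}q^j$ with $1\le j\le n-1$ are legitimate and give nonnegative series. Using $[x;q]_\infty=[q/x;q]_\infty$, we find for $1\le i\le n-1$ that
\begin{align*}
\Phi(uq^i)&=E(Q^{n+1})\frac{[u^nQ^i;Q^{n+1}]_\infty}{[uq^i;Q]_\infty},\\
\Phi(q^{n-i}/u)&=E(Q^{n+1})\frac{[u^nQ^{i+1};Q^{n+1}]_\infty}{[uq^i;Q]_\infty}.
\end{align*}
Inserting \eqref{eq:gqpi} turns \eqref{eq:viii} into
\begin{align*}
\sum_{k=1}^nw^{n-k}C_k\prod_{i=1}^{k-1}\Phi(uq^i)\prod_{i=k}^{n-1}\Phi(q^{n-i}/u),\qquad C_k:=\frac{[Q^k;Q^{n+1}]_\infty}{E(Q)E(Q^{n+1})^{n-3}}.
\end{align*}

It remains to show that $C_k\succeq0$. If $2k\ne n+1$, then
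\begin{align*}
C_k=\frac{1}{E(Q^{n+1})^{n-2}}\prod_{\substack{j\ge1\\ j\not\equiv0,\pm k\ (\mathrm{mod}\ n+1)}}\frac1{1-Q^j}\succeq0.
\end{align*}
If $2k=n+1$, then $k\ge2$ and
\begin{align*}
C_k=\frac{1}{E(Q^{n+1})^{n-1}}\cdot\frac{E(Q^k)^2}{E(Q)}.
\end{align*}
For $k=2$, the last quotient is Gauss's series $\sum_{j\ge0}Q^{j(j+1)/2}$. For $k\ge3$, it equals
\begin{align*}
\frac{(Q^k;Q^k)_\infty}{(Q,Q^{k-1};Q^k)_\infty}\prod_{i=2}^{k-2}\frac1{(Q^i;Q^k)_\infty},
\end{align*}
which is nonnegative by \eqref{eq:model}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Parts (i) and (ii).} For (i), use Theorem~\ref{th:two} with $x=z$, $y=qz^{-p}$ and $(m,n)=(p,1)$, so that $Q=q$. For (ii), use it with $x=q^a$ and $y=q^b$.

\smallskip
\emph{Part (iii).} The product is
\begin{align*}
P_n(z):=\frac{(z^{n-1}q^n;q^n)_\infty}{(zq,zq^2,\ldots,zq^{n-1};q^n)_\infty}.
\end{align*}
It is nonnegative by letting $L\to\infty$ in Theorem~\ref{th:finite}.

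\smallskip
\emph{Part (iv).} For $n\ge5$, Corollary~\ref{coro:degree} applies with $d=n-1$ and $r=3$.

\smallskip
\emph{Part (v).} For $n=2$, the product is $(q^2;q^2)_\infty/(zq,q/z;q^2)_\infty$, which is nonnegative by \eqref{eq:model}. For $n\ge3$, we factor it as in \cite{BG}:
\begin{align*}
E(q^n)\frac{[z^{n-1};q^n]_\infty}{[z;q]_\infty}=(1-z^{n-1})\frac{E(q^n)}{[z;q^n]_\infty}\cdot P_n(z)\cdot P_n(1/z).
\end{align*}
The three factors are nonnegative by \eqref{eq:crank} and part (iii).

\smallskip
\emph{Part (vi).} If $n\ge2$ and $a\in\{1,2\}$, then $n>a$ or $n=a=2$, so Corollary~\ref{coro:vi} applies.

\smallskip
\emph{Part (vii).} The product equals
\begin{align*}
(1+z)\,\frac{(q^m,z^2q^m,z^{-2}q^m;q^m)_\infty}{(zq^m,z^{-1}q^m,zq,z^{-1}q;q^m)_\infty}.
\end{align*}
Let $m\ge12$ and $\phi=2\pi/m$. We use Theorem~\ref{th:dilog} with $M=m$, $R(z)=1+z$ and $\xi=\zeta=e^{i\phi}$. Then $A_0=\pi^2/6$ and
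\begin{align*}
A&=\Li_2(\zeta)+\Li_2(\zeta^{-1})+\Li_2(\zeta^2)+\Li_2(1)-\Li_2(1)-\Li_2(\zeta^2)-\Li_2(\zeta^{-2})\\
&=2\re\Li_2(\zeta)-\Li_2(\zeta^{-2}).
\end{align*}
By \eqref{eq:re}, we have $\re A=\pi^2/6-\phi^2/2$, and so
\begin{align*}
4A_0(A_0-\re A)=\frac{\pi^2}{3}\phi^2<3.3\,\phi^2.
\end{align*}
On the other hand, $2\phi\le\pi/3$ and $\log(\pi/3)<0.05$. Using \eqref{eq:im} and $2\sin(u/2)\le u$, we obtain
\begin{align*}
\im A=\im\Li_2(\zeta^2)\ge2\phi\bigl(1-\log(2\phi)\bigr)>1.9\,\phi.
\end{align*}
Thus $(\im A)^2>3.6\,\phi^2$, and the second inequality in \eqref{eq:dilog} fails. The product therefore has infinitely many negative coefficients.

\smallskip
\emph{Part (viii).} This follows from part (v) and Lemma~\ref{lem:viii}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And}
G.~E. Andrews, \emph{The Theory of Partitions}, Cambridge University Press, Cambridge, 1998.

\bibitem{AEB}
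G.~E. Andrews and M.~El Bachraoui, Certain positive $q$-series and inequalities for two-color partitions, \arxiv{2507.09276}.

\bibitem{AG}
G.~E. Andrews and F.~G. Garvan, Dyson's crank of a partition, \emph{Bull. Amer. Math. Soc. (N.S.)} \textbf{18} (1988), 167--171.

\bibitem{BG}
A.~Berkovich and F.~G. Garvan, K.~Saito's conjecture for nonnegative eta products and analogous results for other infinite products, \emph{J. Number Theory} \textbf{128} (2008), 1731--1748. Our references are to \arxiv{math/0702027}.

\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay Rings}, revised edition, Cambridge University Press, Cambridge, 1998.

\bibitem{BMS}
C.~Bruschek, H.~Mourtada, and J.~Schepers, Arc spaces and the Rogers--Ramanujan identities, \emph{Ramanujan J.} \textbf{30} (2013), 9--38.

\bibitem{Che}
S.~Chern, Nonmodular infinite products and a conjecture of Seo and Yee, \arxiv{1912.10341}.

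\bibitem{CW}
S.~Chern and C.~Wang, Proof of the Andrews--El Bachraoui positivity conjecture, \arxiv{2601.19845}.

\bibitem{FMRS}
A.~Folsom, J.~Males, L.~Rolen, and M.~Storzer, Oscillating asymptotics for a Nahm-type sum and conjectures of Andrews, \arxiv{2305.16654}.

\bibitem{GLY}
M.~Gatzweiler, F.~Levic\'an-Santib\'a\~nez, and A.~Yoshida, Cyclotomic generating functions, empty weighted complete intersections and positivity, \arxiv{2603.22226}.

\bibitem{YZ}
S.~Yang and Y.~Zhong, Positivity of polynomial quotients of $q$-binomial coefficients, \arxiv{2611.38489}.

\bibitem{Zag}
D.~Zagier, The dilogarithm function, in: \emph{Frontiers in Number Theory, Physics, and Geometry II}, Springer, Berlin, 2007, 3--65.

\end{thebibliography}

\end{document}
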